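\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\cl}{cl}

\title{On centered flips in planar matchings: diameter and components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The vertices of the flip graph~$\cH_n$ are the non-crossing perfect matchings on $2n$ equidistant points on a circle.
Two matchings are adjacent if their symmetric difference is a quadrilateral that contains the center of the circle.
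Milich, M\"utze, and Pergel proved that for odd~$n$ the diameter of~$\cH_n$ lies between $n-1$ and $11n-29$, and they conjectured that it equals $3n-7$.
We prove this conjecture up to an additive constant: the diameter is at least $3n-7$ and at most $3n+O(1)$.
For even~$n\geq 4$ we determine all connected components of~$\cH_n$ and their sizes.
In particular, there are exactly $C_{n/2}+n-3$ components, where $C_m$ is the $m$th Catalan number, which solves another problem of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

A flip graph describes how the members of a family of combinatorial objects can be turned into each other by local changes.
The first two questions about such a graph are which objects can be reached from a given one, and how many steps this may take.
Sharp answers tend to be difficult, even for objects drawn on points in convex position.
For triangulations, the diameter was determined for large polygons by Sleator, Tarjan, and Thurston~\cite{STT}, and in the remaining cases by Pournin~\cite{Pou}.
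The same questions have been studied for non-crossing spanning trees~\cite{BKUV} and for almost-perfect matchings~\cite{ABD}; see~\cite{BDK} for a recent account of flip graphs of matchings.

This paper is about the set~$\cM_n$ of non-crossing straight-line perfect matchings on $2n$ equidistant points on a circle.
If two edges of a matching are opposite sides of a quadrilateral that meets no further edge, then a \emph{flip} exchanges them for the remaining two sides.
Hernando, Hurtado, and Noy~\cite{HHN} showed that the resulting graph~$\cG_n$ on~$\cM_n$ has diameter~$n-1$.
A flip is \emph{centered} if its closed quadrilateral contains the circle center, and the centered flips form a spanning subgraph~$\cH_n$ of~$\cG_n$.
This subgraph was introduced by Felsner, Kleist, M\"utze, and Sering~\cite{FKMS}, who showed that it contains all rainbow cycles of~$\cG_n$, i.e., all cycles along which each possible matching edge is inserted equally often.

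Milich, M\"utze, and Pergel~\cite{MMP} studied $\cH_n$ systematically.
For odd~$n$, they proved that it is connected and that its diameter lies between $n-1$ and $11n-29$.
Based on computations for $n\leq 11$, they conjectured that the diameter is $3n-7$, and they asked for a combinatorial interpretation of the $3n-6$ layers that they observed in the graph.
For even~$n\geq 4$, they found $C_{n/2}+n-3$ distinct components, where $C_m=\frac{1}{m+1}\binom{2m}{m}$.
They checked for $n\leq 14$ that there are no others, and posed the general case as an open problem.
We are not aware of later progress on these questions.

\subsection{Our results}

We determine the diameter of~$\cH_n$ for odd~$n$ up to an additive constant, and its components for even~$n$ exactly; see Table~\ref{tab:res}.

\begin{table}[ht]
\caption{Previous and new results on the graph~$\cH_n$.}
\label{tab:res}
\renewcommand{\arraystretch}{1.15}
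\begin{tabular}{l|l|l}
graph property & known from~\cite{MMP} & this paper \\ \hline
diameter, odd $n\geq 3$ & $\geq n-1$ & $\geq 3n-7$ (Cor.~\ref{cor:diam}) \\
 & $\leq 11n-29$ & $\leq 10n/3-8$ (Cor.~\ref{cor:diam}) \\
 & & $\leq 3n+O(1)$ (Thm.~\ref{thm:diam}) \\
\# of components, even $n\geq 4$ & $\geq C_{n/2}+n-3$ & $=C_{n/2}+n-3$ (Thm.~\ref{thm:comp}) \\
sizes of non-tree components & upper bounds & exact (Cor.~\ref{cor:size})
\end{tabular}
\end{table}

For odd~$n$, we give an explicit partition of~$\cH_n$ into $3n-6$ layers such that all edges join consecutive layers (Theorem~\ref{thm:layers}).
This yields the conjectured lower bound $3n-7$.
Paths through one of the two extreme layers give the upper bound $10n/3-8$.
To get down to $3n+O(1)$, we instead route through a matching that is tailored to the two given ones (Theorem~\ref{thm:diam}).
We do not prove the exact upper bound $3n-7$, which remains open.

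For even~$n$, we show that the two known invariants, namely the weight class from~\cite{FKMS} and central symmetry, account for all components: any two matchings of the same class that are not centrally symmetric are connected (Theorem~\ref{thm:comp}).

Our proofs build on three earlier ideas.
The edge colors used below are the signs from~\cite{FKMS}.
The flip sequences in Lemma~\ref{lem:turn} extend those in the proof of~\cite[Lemma~7]{MMP}.
Induction by deleting two antipodal edges appears, for odd~$n$, in the proof of~\cite[Theorem~8]{MMP}.

\subsection{Outline of this paper}

Section~\ref{sec:prel} introduces notation and two basic operations.
Sections~\ref{sec:layers} and~\ref{sec:diam} treat the layers and the diameter for odd~$n$.
Section~\ref{sec:even} treats even~$n$, and does not depend on the two sections before it.
Section~\ref{sec:open} lists the remaining problems.

\section{Preliminaries}
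\label{sec:prel}

From now on all flips are centered, and $\dist$ denotes the distance in~$\cH_n$.
We label the points $1,\ldots,2n$ clockwise and compute modulo~$2n$.
The position $x+\frac12$ between the points $x$ and $x+1$ is a \emph{corner}.
For a point or corner~$x$, its antipode is $x^*:=x+n$.
We write $[x,y]$ for the closed clockwise arc from~$x$ to~$y$, and the whole circle has length~$2n$.

Every matching edge joins an odd and an even point.
An edge~$xx^*$ is \emph{central}; such edges exist only for odd~$n$.
We write any other edge as $(p,q)$, where $[p,q]$ has length less than~$n$, and call $p$ its \emph{opener} and $q$ its \emph{closer}.
It is a \emph{perimeter edge} if $q=p+1$.
The edge $(p,q)$ \emph{hides} the points and corners in the interior of~$[p,q]$, and the edges among these points.
An edge~$f$ is a \emph{child} of~$e$ if $e$ is the shortest edge that hides~$f$.

Consider a matching without central edge.
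The \emph{depth}~$h(x)$ of a point, corner or edge~$x$ is the number of edges that hide it, and $x$ is \emph{visible} if $h(x)=0$.
We often use that \emph{the point after a visible closer is a visible opener, and the point before a visible opener is a visible closer}.
Also, if the matching arises from a flip, then the two inserted edges are visible.

Color the corner $x+\frac12$ \emph{black} if $x$ is even and \emph{white} otherwise.
A matching~$M$ cuts the disk into $n+1$ \emph{faces}.
All corners of a face have the same color, which we assign to the face, and the two faces at an edge have different colors.
Let $\bl(M)$ be the number of black faces.
A flip splits the face that contains its quadrilateral and merges two faces of the other color.

An edge $(p,q)$ receives the color of the adjacent face on the side of the center, so it is black if and only if $p$ is odd.
A matching without central edge receives the color of the face that contains the center.
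Its visible edges and corners have this color, and every child differs in color from its parent.
The black matching $M_0:=\{(1,2),(3,4),\ldots\}$ and the white matching $M_0':=\{(2,3),(4,5),\ldots\}$ are the two matchings made of perimeter edges.

Both of our basic operations apply to a matching without central edge.
First, suppose that visible edges $(p,q)$ and $(p',q')$ hide $x$ and~$x^*$, respectively.
Their quadrilateral contains the center, so we can replace them by $(q,p')$ and $(q',p)$.
This \emph{cross flip at~$x$} lowers both $h(x)$ and $h(x^*)$ by one.
The second operation dissolves a sequence of nested edges.

\begin{lemma}
\label{lem:turn}
Let $k\geq 1$, let $(u,v)$ and $(a_1,b_1)$ be visible edges, and let $(a_{l+1},b_{l+1})$ be a child of $(a_l,b_l)$ for $1\leq l<2k$.
\begin{enumerate}[label=(\roman*),leftmargin=8mm]
\item If $v^*\in[a_{2k-1},b_{2k}]$, then $2k$ flips replace these $2k+1$ edges by
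\[
b_1u,\quad b_{2k}v,\quad (a_1,a_2),(a_3,a_4),\ldots,(a_{2k-1},a_{2k}),\quad (b_3,b_2),\ldots,(b_{2k-1},b_{2k-2}).
\]
\item If $u^*\in[a_{2k},b_{2k-1}]$, then $2k$ flips replace them by
\[
va_1,\quad ua_{2k},\quad (b_2,b_1),(b_4,b_3),\ldots,(b_{2k},b_{2k-1}),\quad (a_2,a_3),\ldots,(a_{2k-2},a_{2k-1}).
\]
\end{enumerate}
\end{lemma}

We call this a \emph{turn} of the edges $(a_l,b_l)$ with \emph{pivot}~$v$ or~$u$, respectively.
For $k=1$, the last group of edges in each list is empty.
The new edge at the pivot is inserted by the last flip, so it is visible or central.

\begin{proof}
The two parts are mirror images, so we prove~(i).
The points involved have the clockwise order $u,v,a_1,\ldots,a_{2k},b_{2k},\ldots,b_1$.
No other edge hides one of them, so no other edge meets their convex hull.
First replace $uv,a_1b_1$ by $b_1u,va_1$.
Then for $l=2,\ldots,2k$ replace
\[
va_{l-1},\,a_lb_l\ \text{ by }\ a_{l-1}a_l,\,b_lv\quad(l\text{ even}),\qquad
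b_{l-1}v,\,a_lb_l\ \text{ by }\ b_lb_{l-1},\,va_l\quad(l\text{ odd}).
\]
All intermediate matchings are non-crossing.
Each quadrilateral has three vertices $v,a_i,b_j$ with $i\leq 2k-1$.
As $v^*\in[a_i,b_j]\subseteq[a_1,b_1]$, their triangle contains the center.
\end{proof}

\section{Layer structure for odd~$n$}
\label{sec:layers}

In this section and the next, $n\geq 3$ is odd.
Thus antipodal points have different parity, and antipodal corners have different colors.
Define the \emph{layer} of a matching by
\[
\lambda(M):=\begin{cases}
3\bl(M)-3 & \text{if $M$ is black},\\
3\bl(M)-5 & \text{if $M$ has a central edge},\\
3\bl(M)-7 & \text{if $M$ is white}.
\end{cases}
\]
Then $\lambda(M_0)=0$ and $\lambda(M_0')=3n-7$.
Call a matching \emph{split} if it has a central edge or two antipodal visible points.

\begin{theorem}
\label{thm:layers}
For odd $n\geq 3$, the following hold.
\begin{enumerate}[label=(\roman*),leftmargin=8mm]
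\item The layers are $0,1,\ldots,3n-7$, and every flip changes the layer by exactly one.
\item If $M$ is split, then $\dist(M,M_0)=\lambda(M)$ and $\dist(M,M_0')=3n-7-\lambda(M)$.
\item Every matching has distance at most $\lfloor(n-3)/6\rfloor$ from a split matching.
\end{enumerate}
\end{theorem}

The proof uses three lemmas, all of which are needed again in Section~\ref{sec:diam}.

\begin{lemma}
\label{lem:triangle}
A matching without central edge has three visible corners whose triangle contains the center in its interior.
\end{lemma}

\begin{proof}
Consecutive visible corners enclose a single visible edge, so they are at most $n-1$ apart.
Hence the center lies in a triangle of visible corners.
These have the same color, so no two of them are antipodal.
\end{proof}

\begin{lemma}
\label{lem:switch}
If two points $r,r^*$ are visible, then flipping their edges creates the central edge~$rr^*$.
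Conversely, a central edge~$rr^*$ can be flipped with the edge at~$r-1$ and with the edge at~$r^*-1$.
One result is black, the other is white, and $r,r^*$ are visible in both.
\end{lemma}

\begin{proof}
By parity, one of the visible points $r,r^*$ is an opener and the other a closer, so $rr^*$ is a side of the quadrilateral of their edges.
The two flips in the converse split the faces of the corners $r-\frac12$ and $r^*-\frac12$, which have different colors.
\end{proof}

Part~(i) of the next lemma is Case~1 in the proof of~\cite[Lemma~7]{MMP}.

\begin{lemma}
\label{lem:reveal}
Let $M$ be a matching without central edge.
\begin{enumerate}[label=(\roman*),leftmargin=8mm]
\item Let $v$ be a point with $h(v)=0$ and $h(v^*)=1$, let $(p',q')$ be the edge at~$v^*$, and let $(p,q)$ be its parent.
Then three flips replace these two edges by $(p,p')$ and $(q',q)$.
We call this a \emph{reveal} of~$(p',q')$.
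\item Let $I$ be an interval of points, and suppose that $r,r^*$ are visible for some $r\in I$.
Then all points of $I\cup I^*$ can be made visible by reveals of edges that have an endpoint in $I\cup I^*$.
\end{enumerate}
\end{lemma}

A reveal preserves the color of~$M$ and increases no depth.
The two new edges have the color of~$M$, whereas the revealed edge has the other color.

\begin{proof}
(i) By symmetry, let $v$ be the closer of an edge~$(u,v)$.
Then $v^*=q'$ by parity.
A turn with pivot~$v$ yields the edges $(p,p')$, $qu$, and the central edge~$q'v$.
Flipping the last two gives $(u,v)$ and~$(q',q)$.

(ii) If a point of $I\cup I^*$ is hidden, then there are consecutive points $r,r'\in I$ such that $r,r^*$ are visible, but $r',r'^*$ are not both visible.
The latter two have depth at most one.
One of them is visible, as one of $r,r^*$ is an opener and the other a closer.
So (i) applies, and it increases the number of visible points.
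\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layers}]
(i) Direct a flip from~$M$ to~$M'$ so that it splits a black face.
Then $\bl(M')=\bl(M)+1$, the matching~$M$ is not white, and $M'$ is not black.
A central edge of~$M$ or~$M'$ must be a side of the quadrilateral, so at most one of the two has such an edge.
If one of them does, then $\lambda(M')=\lambda(M)+1$, and otherwise $\lambda(M')=\lambda(M)-1$.

A matching with a central edge has at least two black faces, and a white matching has at least three by Lemma~\ref{lem:triangle}.
So $\lambda\geq 0$.
Rotation by one point exchanges the colors, and therefore replaces $\lambda$ by $3n-7-\lambda$.
So $\lambda\leq 3n-7$.
All values in between occur on the path from~$M_0'$ to~$M_0$ constructed next.

(ii) By~(i) we have $\dist(M,M_0)\geq\lambda(M)$.
If $M$ is black and split, then Lemma~\ref{lem:reveal}~(ii), applied to all points, leads to~$M_0$.
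Each reveal lowers $\bl$ by one, so this takes $3\bl(M)-3$ flips.
By Lemma~\ref{lem:switch}, one flip leads from a matching with a central edge to a black split matching, and one flip leads from a white split matching to a matching with a central edge.
Both flips lower~$\lambda$.
This proves the first equality, and the second follows by rotation.

(iii) We may assume that there is no central edge.
By Lemma~\ref{lem:triangle}, there are visible corners $\gamma,\delta$ such that the length of~$[\delta,\gamma]$ is at least $2n/3$ and less than~$n$.
Then $[\gamma,\delta^*]$ has length at most~$n/3$.
For corners~$\xi$, the number $h(\xi)-h(\xi^*)$ is odd, and it changes by at most two from one corner to the next.
It is negative at~$\gamma$ and positive at~$\delta^*$, so it jumps from $-1$ to~$1$ at some point $r\in[\gamma,\delta^*]$.
For some $m\geq 0$ we thus have
\[
h(r)=h(r^*)=m\quad\text{and}\quad h(r+\tfrac12)=h(r^*-\tfrac12)=m+1.
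\]
Hence each of the arcs $[\gamma,r+\frac12]$ and $[r^*-\frac12,\delta]$ has length at least~$m+1$.
Their lengths sum to at most $n/3+1$, so $m\leq(n-3)/6$.
After $m$ cross flips at~$r$ the matching is split.
\end{proof}

\begin{corollary}
\label{cor:diam}
For odd $n\geq 3$, the diameter of~$\cH_n$ is at least $3n-7$ and at most $3n-7+2\lfloor(n-3)/6\rfloor\leq 10n/3-8$.
Any two split matchings have distance at most $3n-7$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:layers}~(ii) we have $\dist(M_0,M_0')=3n-7$, and any two split matchings are joined by a walk through~$M_0$ and a walk through~$M_0'$ of total length $2(3n-7)$.
Now apply~(iii).
\end{proof}

\section{Diameter for odd~$n$}
\label{sec:diam}

We now show that the lower bound is tight up to an additive constant.
All constants in this section are absolute.

\begin{theorem}
\label{thm:diam}
There is a constant~$C$ such that for all odd $n\geq 3$, the diameter of~$\cH_n$ is at least $3n-7$ and at most $3n+C$.
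\end{theorem}

A \emph{frame} consists of four distinct corners $\gamma,\delta,\gamma^*,\delta^*$ in clockwise order, called its \emph{boundaries}.
They divide the points into the \emph{sectors} $S_1=[\gamma,\delta]$, $S_2=[\delta,\gamma^*]$, $S_3=S_1^*$, and $S_4=S_2^*$.
In a \emph{colored} frame the sectors are alternately black and white, so every frame has two colorings.
An edge inside a sector is \emph{good} if it has the color of the sector, and \emph{bad} otherwise.
All other edges are \emph{boundary edges}.
Let $\alpha(M)$ and $\beta(M)$ be the numbers of boundary edges and of bad edges, respectively.

A matching is \emph{tame} if no edge joins opposite sectors.
Equivalently, there is no central edge and no edge hides two boundaries.
In a tame matching, the edges that hide a given boundary are nested and form its \emph{stack}.
The longest of them is visible, and we call it the \emph{top} of the stack.

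Theorem~\ref{thm:diam} follows from the next three lemmas.

\begin{lemma}
\label{lem:frame}
For any two matchings without central edge, there is a frame in which each of them is tame and has a visible boundary.
\end{lemma}

\begin{lemma}
\label{lem:hub}
There is a constant~$K$ such that every colored frame has a matching~$Q$ with $\dist(M,Q)\leq 3\beta(M)+K\alpha(M)+K$ for all $M\in\cM_n$.
\end{lemma}

\begin{lemma}
\label{lem:main}
Let $Q$ be as in Lemma~\ref{lem:hub}.
If $M$ is tame and has a visible boundary, then $\dist(M,Q)\leq 3\beta(M)+\frac32\alpha(M)+O(1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
The lower bound is part of Corollary~\ref{cor:diam}.
Let $M,M'\in\cM_n$.
After at most one flip each, they have no central edge.
Take the frame from Lemma~\ref{lem:frame}, and let $Q_1,Q_2$ be the matchings for its two colorings.
An edge inside a sector is bad in exactly one coloring, so Lemma~\ref{lem:main} gives
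\[
\dist(M,Q_1)+\dist(M,Q_2)\leq 3(n-\alpha(M))+3\alpha(M)+O(1)=3n+O(1).
\]
The same holds for~$M'$.
Hence $\dist(M,Q_i)+\dist(Q_i,M')\leq 3n+O(1)$ for $i=1$ or $i=2$.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:frame} and~\ref{lem:hub}}

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
Lemma~\ref{lem:triangle} gives corners $\gamma_1,\gamma_2,\gamma_3$ for the first matching~$M$, and $\delta_1,\delta_2,\delta_3$ for the second matching~$M'$.
Consider the six lines through the center and these corners.
Rotate the three $\delta$-lines slightly, so that all six are distinct and each crosses the same edges as before.

Number the lines cyclically by slope, modulo~6, and let $N_l$ count the $\gamma$-lines among lines $l,l+1,l+2$.
As $N_l+N_{l+3}=3$ and $|N_{l+1}-N_l|\leq 1$, there is an~$l$ with $N_l=2$ and $N_{l+1}=1$.
Then line~$l$ is a $\gamma$-line, say that of~$\gamma_1$, and line~$l+3$ is a $\delta$-line, say that of~$\delta_1$.
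Each of the two intervals between them contains one $\gamma$-line and one $\delta$-line.

An edge of~$M$ that crosses the line of~$\gamma_1$ hides~$\gamma_1^*$, but neither $\gamma_2$ nor~$\gamma_3$.
So its arc lies within the shorter arc between $\gamma_2$ and~$\gamma_3$.
The lines meeting this arc form the interval between the lines of~$\gamma_2$ and~$\gamma_3$ that contains the line of~$\gamma_1$.
This interval does not contain the line of~$\delta_1$.
Thus no edge of~$M$ crosses both chosen lines, and symmetrically no edge of~$M'$ does.
Since some edge of~$M$ hides~$\gamma_1^*$, the two lines were distinct already before the rotation.
Hence $\gamma_1,\delta_1$ and their antipodes form the desired frame.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hub}]
Name the sectors so that $S_1$ and~$S_3$ are black.
Let $r$ be the last point of~$S_1$, put $W:=\{r-1,r\}\cup S_2$, and let $F$ be the set of edges of~$M_0$ that have no endpoint in $W\cup W^*$.
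Write $\alpha:=\alpha(M)$, and let $\beta_1$ and $\beta_2$ count the bad edges of~$M$ in the black and in the white sectors, respectively.
One flip changes each of these three counts by at most two.

\emph{Step~1.}
Remove a central edge, if there is one.
All edges that hide $r$ or~$r^*$ are boundary edges.
Perform cross flips at~$r$ until one of $r,r^*$ is visible.
A turn with this point as the pivot lowers the depth of the other one to at most one, and after at most one reveal both are visible.
By Lemma~\ref{lem:switch}, at most two more flips make the matching black, with $r,r^*$ still visible.
This step takes $O(\alpha+1)$ flips.

\emph{Step~2.}
Apply Lemma~\ref{lem:reveal}~(ii) to~$S_1$.
Each revealed edge is white and has an endpoint in $S_1\cup S_3$, so it is a bad edge of a black sector or a boundary edge.
No white edges are created, so there are at most $\beta_1+O(\alpha+1)$ reveals.
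Both new edges share an endpoint with the revealed edge, so only the reveal of a boundary edge can create a bad edge in a white sector.
Hence at most $\beta_2+O(\alpha+1)$ bad edges lie in white sectors afterwards.
All points of $S_1\cup S_3$ are now visible.
Consequently, there are at most four boundary edges, and all edges of~$F$ are present.

\emph{Step~3.}
Make the matching white by two flips as in Lemma~\ref{lem:switch}, and apply Lemma~\ref{lem:reveal}~(ii) to~$W$.
Each revealed edge is black and has an endpoint in $W\cup W^*$, and no black edges are created.
So there are at most $\beta_2+O(\alpha+1)$ reveals.
Every edge removed by the two flips or by a reveal has an endpoint in $W\cup W^*$ or has a child, so $F$ survives.

We have used at most $3\beta(M)+O(\alpha+1)$ flips, and it remains to see that the result~$Q$ does not depend on~$M$.
It is white, it contains~$F$, and all points of $W\cup W^*$ are visible.
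In a white matching, visible odd points are closers and visible even points are openers, so $2i-1$ is visible if and only if $2i$ is.
Hence all points not covered by~$F$ are visible.
The openers of~$Q$ are therefore the odd points covered by~$F$ and the even points not covered by~$F$.
As with parentheses, the set of openers determines the matching.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}

Fix a colored frame.
Our task is to convert boundary edges into good edges at an average price of $3/2$ flips per edge.
For a matching~$N$ define
\[
\Psi(N):=3\beta(N)+\tfrac32\big(h(\delta)+h(\delta^*)\big)+K\big(h(\gamma)+h(\gamma^*)\big),
\]
where a central edge is regarded as hiding nothing.
The \emph{loss} of a sequence of $m$ flips from~$N$ to~$N'$ is $m+\Psi(N')-\Psi(N)$.
Losses add up under concatenation, and a single flip has loss~$O(1)$.

A stack opposite to a visible boundary is easy to remove.

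\begin{lemma}
\label{lem:single}
Let $N$ be tame, let $\xi$ be a visible boundary, and let $m:=h(\xi^*)$.
Then at most $m$ flips lead to a tame matching with $h(\xi)=0$ and $h(\xi^*)\leq 1$, in which all but at most two of the new edges are good.
\end{lemma}

\begin{proof}
We may assume that $m\geq 2$ and $\xi=\gamma$.
Up to reflection, the top of the stack at~$\gamma^*$ has the color of~$S_2$.
Turn the $2k=2\lfloor m/2\rfloor$ longest edges of this stack with pivot $v=\gamma-\frac12$.
In the notation of Lemma~\ref{lem:turn}~(i), the edges $(a_1,a_2),\ldots$ lie in~$S_2$ and have the color of the top.
The edges $(b_3,b_2),\ldots$ lie in~$S_3$ and have the other color.
So all of them are good.
The two remaining new edges lie within $S_3\cup S_4$.
\end{proof}

The difficulty lies in two opposite stacks, as each of them hides the pivots needed for the other.

\begin{lemma}
\label{lem:double}
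From every tame matching we can reach, with loss at most~$O(1)$, a tame matching in which $\delta$ or~$\delta^*$ is visible.
\end{lemma}

To prove this, we encode the two stacks by a position in a grid.
A cross flip at~$\delta$ preserves tameness and adds one edge to each of the stacks at~$\gamma$ and~$\gamma^*$.
So we may assume that all four boundaries are hidden.
List the stacks at~$\delta$ and~$\delta^*$, starting from the top, as
\[
(a_i,b_i),\quad o\leq i\leq s,\qquad\text{and}\qquad (c_j,d_j),\quad o\leq j\leq t.
\]
Here $a_i\in S_1$, $b_i\in S_2$, $c_j\in S_3$, $d_j\in S_4$.
Both tops have the same color, so we can choose $o\in\{1,2\}$ such that exactly the edges with odd index have the color of~$S_1$.
Let
\[
G:=\{(i,j)\mid o\leq i\leq s,\ o\leq j\leq t,\ i\equiv j \ (\mathrm{mod}\ 2)\}.
\]
A tame matching is \emph{in state $(i,j)\in G$} if $\gamma$ and~$\gamma^*$ are hidden, and its stacks at~$\delta$ and~$\delta^*$ consist of the listed edges with indices at least~$i$ and at least~$j$, respectively.
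We allow one deviation at the two tops.
For odd~$i$ they may be any edges $(a_i,b)$ and $(c_j,d)$ with $b\in S_2$ and $d\in S_4$.
For even~$i$ they may be any edges $(a,b_i)$ and $(c,d_j)$ with $a\in S_1$ and $c\in S_3$.
We start in state~$(o,o)$.

Write $<$ for the clockwise order on $S_1\cup S_2$, and define the \emph{sign} of $(i,j)\in G$ by
\[
\eps(i,j):=\begin{cases}
+1 & \text{if $i$ is odd and $a_i<c_j^*$, or $i$ is even and $d_j^*<b_i$},\\
-1 & \text{otherwise}.
\end{cases}
\]
The points compared here have different parity, so there are no ties.
This setup has two symmetries.
Exchanging the names of opposite sectors swaps the two coordinates and reverses all signs.
Reflecting in the line through~$\delta$ swaps openers and closers, $\gamma$ and~$\gamma^*$, and the roles of odd and even states.

\begin{lemma}
\label{lem:moves}
From any matching in state $(i,j)$ we can reach each of the following states, provided that it belongs to~$G$:
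\begin{enumerate}[label=(\alph*),leftmargin=8mm]
\item $(i',j)$ with loss at most $O(1)-(i'-i)/2$, if $i'\geq i$ and $\eps(i',j)=+1$;
\item $(i+1,j+1)$, $(i,j+2)$, and $(i+2,j)$, each with loss~$O(1)$;
\item $(i+m,j+m)$ with loss~$O(1)$, if $m\geq 0$ and $\eps(i+l+1,j+l-1)=+1$ for all $1\leq l<m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $i'>i$, and by symmetry let $i$ be odd.
The point $v:=c_j-1$ is a visible closer.
As $a_{i'}<c_j^*$, we have $v\in S_3$ and $a_{i'}\leq v^*$.
So we can turn the top $i'-i$ edges at~$\delta$ with pivot~$v$.
The opener of the edge at~$v$ lies in $S_2\cup S_3$ by tameness.
Hence the first two new edges in Lemma~\ref{lem:turn}~(i) lie within $S_2\cup S_3$, and the one at~$v$ hides~$\gamma^*$.
All other new edges are good.
We have used $i'-i$ flips and lowered $h(\delta)$ by $i'-i$, which gives the claimed loss.

(b) A cross flip at~$\delta$ leads to $(i+1,j+1)$.
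By symmetry, it remains to reach $(i,j+2)$ for odd~$i$.
Let the tops be $(a_i,b)$ and $(c_j,d)$.
If $c_j^*<a_i$, turn the top two edges at~$\delta^*$ with pivot $a_i-1\in S_1$.
If $b<d^*$, turn them with pivot $b+1\in S_2$.
As in~(a), either turn leads to state $(i,j+2)$.

In the remaining case we have $a_i<c_j^*$ and $d^*<b$.
Let $(p,q)$ be the top at~$\gamma$.
A cross flip at~$\delta$ creates $(b,c_j)$ and $(d,a_i)$.
Now $v:=b-1\in S_2$ is the closer of a visible edge~$(u,v)$, and $v^*\in[d,q]$.
Turning $(d,a_i)$ and $(p,q)$ with pivot~$v$ creates
\[
(d,p),\quad(a_i,u),\quad(q,v).
\]
Another cross flip at~$\delta$ replaces $(q,v)$ and $(c_{j+1},d_{j+1})$ by $(v,c_{j+1})$ and $(d_{j+1},q)$.
If $u\in S_2$, then we are in state $(i,j+2)$, with top $(a_i,u)$ at~$\delta$.

Otherwise $(u,v)=(a_{i+1},b_{i+1})$.
In this case the edge $(a_i,a_{i+1})$ is now visible, and $a_i^*\in[b,c_{j+1}]$.
So we can turn $(b_{i+1},c_{j+1})$ and its child $(b,c_j)$ with pivot~$a_i$.
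This creates $(a_{i+1},b_{i+1})$, $(a_i,b)$, and $(c_j,c_{j+1})$, and we are again in state $(i,j+2)$.
At most six flips were used.

(c) Let $m\geq 1$, and begin with a cross flip at~$\delta$.
Afterwards the top at~$\delta^*$ is one of the listed edges, and $h(\gamma),h(\gamma^*)\geq 2$.
We perform each of the other $m-1$ steps with loss~0, in such a way that the top at~$\delta^*$ is again a listed edge.

Consider the step from $(f,g)$ to $(f+1,g+1)$, where by symmetry $f$ is odd.
Let $(a_f,b)$, $(c_g,d_g)$, and $(p,q)$ be the tops at $\delta$, $\delta^*$, and~$\gamma$.
A cross flip at~$\delta$ creates $(b,c_g)$ and $(d_g,a_f)$.
From $\eps(f+1,g-1)=+1$ we get $d_g^*<d_{g-1}^*<b_{f+1}$, so $b_{f+1}^*\in[d_g,q]$.
Turning $(d_g,a_f)$ and $(p,q)$ with pivot~$b_{f+1}$ creates the good edges $(d_g,p)$ and $(a_f,a_{f+1})$, and the new top $(q,b_{f+1})$ at~$\delta$.

These three flips lower $h(\delta)+h(\delta^*)$ by two and preserve $\beta$ and $h(\gamma)+h(\gamma^*)$, so their loss is~0.
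They lower $h(\gamma)$ by one and raise $h(\gamma^*)$ by one, and a step from an even state does the opposite.
Hence $\gamma$ and~$\gamma^*$ remain hidden.
\end{proof}

A long move of type~(a) has negative loss, and a move of type~(c) has bounded loss however long it is.
We now choose a route through~$G$ on which the former pay for all changes of direction.

\begin{proof}[Proof of Lemma~\ref{lem:double}]
Order $G$ componentwise and put $z(i,j):=i-j$.
Let $A$ be a positive multiple of~4, to be fixed later.
Consider the sequences $(o,o)=P_0\leq P_1\leq\cdots\leq P_k$ in~$G$ with $k\geq 1$ in which the signs of $P_1,\ldots,P_k$ alternate.
Among these finitely many sequences, choose one that maximizes
\[
V:=\sum_{l=1}^k(\sigma_l-A),\qquad\text{where }\sigma_l:=\eps(P_l)\big(z(P_l)-z(P_{l-1})\big).
\]
The choice $k=1$, $P_1=P_0$ shows that $V\geq-A$.
Maximality has three further consequences.
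\begin{enumerate}[label=(\arabic*),leftmargin=8mm]
\item \emph{We have $\sigma_l\geq 0$ for all~$l$.}
For $k=1$ this follows from $V\geq -A$.
For $k\geq 2$, a negative~$\sigma_l$ would let us increase~$V$.
Indeed, for $l=1$, deleting $P_1$ adds $A-2\sigma_1$.
For $l=k$, deleting $P_k$ adds $A-\sigma_k$.
Otherwise, deleting $P_{l-1}$ and~$P_l$ adds $2A-2\sigma_l$.
\item \emph{Let $l\geq 1$, and let $E\geq P_l$ have the sign of~$P_l$, where $E\leq P_{l+1}$ if $l<k$. Then $\eps(E)z(E)\leq\eps(P_l)z(P_l)$.}
Otherwise, replacing $P_l$ by~$E$ increases~$V$.
\item \emph{If $E\leq P_1$ and $\eps(E)\neq\eps(P_1)$, then $\eps(E)z(E)\leq A/2$.}
Indeed, inserting $E$ before~$P_1$ adds $2\eps(E)z(E)-A$ to~$V$.
\end{enumerate}

We visit the states $P_0,\ldots,P_k$ in order.
Consider the passage from $P_{l-1}=(i,j)$ to $P_l=(i',j')$, where by symmetry $\eps(P_l)=+1$.
Put $w:=A/2$ if $l=1$, and $w:=0$ otherwise.
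By (2) and~(3),
\begin{equation}
\label{eq:safe}
\eps(E)=+1\quad\text{whenever}\quad P_{l-1}\leq E\leq P_l\ \text{ and }\ z(E)<z(P_{l-1})-w.
\end{equation}
If $j'-j\leq w+4$, use Lemma~\ref{lem:moves}~(b) to add $(1,1)$ to the state $j'-j$ times.
Otherwise, use~(b) repeatedly to reach $(i,j+w+4)$, and then use~(c) to raise the second coordinate to~$j'$.
In both cases the target is a state $(i'',j')$ with $i''\leq i+j'-j=i'-\sigma_l$, and $i''\leq i'$ by~(1).
The use of~(c) is justified by~\eqref{eq:safe}, as the states whose signs it requires lie between $P_{l-1}$ and~$P_l$ and have $z=z(P_{l-1})-w-2$.
Finally, (a) leads to~$P_l$.
Altogether, this passage has loss at most $L(w+1)-\sigma_l/2$, for a constant~$L$ that does not depend on~$A$.

Having reached $P_k=(i,j)$, assume by symmetry that $\eps(P_k)=-1$.
If $j+4\leq t$, move to $(i,j+4)$ by~(b), and then use~(c) as far as $G$ permits, which is justified by~(2).
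In any case, one of the two stacks now has at most four edges, and at most four cross flips make $\delta$ or~$\delta^*$ visible.

Fix $A\geq 2L$.
The total loss is then at most
\[
O(1)+\frac{LA}{2}+\sum_{l=1}^k\Big(L-\frac{\sigma_l}{2}\Big)\leq O(1)+\frac{LA}{2}-\frac V2\leq O(1)+\frac{(L+1)A}{2}=O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Name the boundaries so that $\gamma$ is visible in~$M$, and let $m:=h(\gamma^*)$.
By Lemma~\ref{lem:single}, at most $m$ flips lead to a tame matching~$N$ with
\[
\Psi(N)\leq 3\beta(M)+\tfrac32(\alpha(M)-m)+O(1).
\]
Apply Lemma~\ref{lem:double} to~$N$, and then Lemma~\ref{lem:single} with $\xi\in\{\delta,\delta^*\}$.
Both have loss at most~$O(1)$.
The result~$N'$ is tame and has $h(\delta)+h(\delta^*)\leq 1$, so Lemma~\ref{lem:hub} gives $\dist(N',Q)\leq\Psi(N')+O(1)$.
Therefore
\[
\dist(M,Q)\leq m+\Psi(N)+O(1)\leq 3\beta(M)+\tfrac32\alpha(M)+O(1).\qedhere
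\]
\end{proof}

\section{Component structure for even~$n$}
\label{sec:even}

Let $n\geq 4$ be even, so there are no central edges.
Define the \emph{class} of a matching by
\[
\cl(M):=\begin{cases}\bl(M)-1 & \text{if $M$ is black},\\ \bl(M)-2 & \text{if $M$ is white}.\end{cases}
\]
Every flip joins a black matching and a white matching with one more black face, so the class is constant on components.
This is the weight invariant of~\cite{FKMS} in a different form; see the proof of Corollary~\ref{cor:size}.

Call a matching \emph{symmetric} if it is invariant under $x\mapsto x^*$, and \emph{asymmetric} otherwise.
By~\cite[Theorem~9]{MMP}, the set of symmetric matchings is the union of $C_{n/2}$ components of~$\cH_n$, each a tree with $n/2+1$ vertices.
We determine all other components.

\begin{theorem}
\label{thm:comp}
For even $n\geq 4$ and each $c=1,\ldots,n-3$, the asymmetric matchings of class~$c$ form one component of~$\cH_n$, and there are no other asymmetric matchings.
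In particular, $\cH_n$ has exactly $C_{n/2}+n-3$ components.
\end{theorem}

The proof is an induction in which we delete two perimeter edges that are antipodal or almost antipodal.
We prepare it with three lemmas.
The examples in the first one are those of~\cite[Corollary~15]{MMP}.

\begin{lemma}
\label{lem:range}
The classes that occur are $0,\ldots,n-2$, and the classes of asymmetric matchings are $1,\ldots,n-3$.
\end{lemma}

\begin{proof}
The graph~$\cH_n$ has no isolated vertices~\cite[Theorem~5]{MMP}, so each component contains a black and a white matching.
A black matching has class at least~0, with equality only for~$M_0$.
A white matching has class at most~$n-2$, with equality only for~$M_0'$.
The components of $M_0$ and~$M_0'$ consist of symmetric matchings.

The class of a black matching is its number of white edges.
For $1\leq c<n/2$, let one black edge hide $c$ perimeter edges.
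For $n/2\leq c\leq n-3$, let two black edges hide $n/2-1$ and $c-n/2+1$ perimeter edges, respectively.
Filling up with black perimeter edges gives an asymmetric matching of class~$c$.
\end{proof}

For a point~$x$, the \emph{twin pair} and the \emph{skew pair} at~$x$ are
\[
\{(x,x+1),(x^*,x^*+1)\}\qquad\text{and}\qquad\{(x,x+1),(x^*+1,x^*+2)\},
\]
respectively.
A \emph{pair} is a twin pair or a skew pair.
Its \emph{support} is the set of its endpoints modulo~$n$, namely $\{x,x+1\}$ or $\{x,x+1,x+2\}$.
Let $\omega(\pi)$ be the number of white edges of a pair~$\pi$.
Thus $\omega=1$ for skew pairs, and twin pairs are either \emph{black} ($\omega=0$) or \emph{white} ($\omega=2$).

If $\pi\subseteq M$, then we obtain $M-\pi\in\cM_{n-2}$ by deleting the four points of~$\pi$, spacing the others equidistantly, and relabeling them so that parities are preserved.
This is a bijection between the matchings containing~$\pi$ and~$\cM_{n-2}$.
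Two antipodal points outside the support of~$\pi$ have one edge of~$\pi$ on either side, so they remain antipodal.

\begin{lemma}
\label{lem:lift}
Let $M$ and~$M'$ contain the pair~$\pi$.
\begin{enumerate}[label=(\roman*),leftmargin=8mm]
\item We have $\cl(M)=\cl(M-\pi)+\omega(\pi)$.
\item If $M-\pi$ and $M'-\pi$ are adjacent in~$\cH_{n-2}$, then $M$ and~$M'$ are adjacent in~$\cH_n$.
\item The matching $M$ is symmetric if and only if $\pi$ is a twin pair and $M-\pi$ is symmetric.
\end{enumerate}
\end{lemma}

\begin{proof}
The arc of an edge on the smaller point set has odd length at most $n-3$, so it contains at most $n-2$ points.
At least $n-3$ points lie between the two edges of~$\pi$ in either direction, so an arc with both of them in its interior would contain at least $n-1$ points of the smaller set.
Hence reinserting~$\pi$ increases the length of the arc to at most $n-1$, and every edge keeps its opener and its closer.
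It follows that $M$ and $M-\pi$ have the same color.
Each white edge of~$\pi$ adds one black face, which proves~(i).

A quadrilateral contains the center if and only if none of the four arcs between consecutive vertices exceeds a half circle, so (ii) follows as well.
For~(iii), a symmetric matching that contains $(x,x+1)$ also contains $(x^*,x^*+1)$, so it contains no skew pair.
Deleting a twin pair preserves antipodality of all remaining points.
\end{proof}

\begin{lemma}
\label{lem:pair}
For even $n\geq 8$, every asymmetric matching is connected to a matching~$M$ that contains a pair~$\pi$ for which $M-\pi$ is asymmetric.
\end{lemma}

\begin{proof}
We first create some pair.
Take a perimeter edge $(x,x+1)$ and put $\gamma:=x-\frac12$.
Perform cross flips at~$\gamma$ until a corner $\xi\in\{\gamma,\gamma^*\}$ is visible.
As $\xi^*$ has the same color, it is hidden by an even number of edges.
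Turning all of them with pivot $\xi-\frac12$ makes both corners visible.
The edge $(x,x+1)$ has not been touched, and $x$, $x+2$, and $x^*$ are now visible openers.

If the edge at~$x^*$ is a perimeter edge, then we have a twin pair.
Otherwise, turn this edge and its child at $x^*+1$ with pivot~$x+2$.
This creates the visible edge $(x+2,x^*+1)$, so $x^*+2$ is a visible opener.
The quadrilateral of the edges at $x+2$ and~$x^*+2$ has a diagonal through the center.
Flipping these edges creates $(x^*+1,x^*+2)$, and we have a skew pair.

We have reached an asymmetric matching~$M$ with a pair~$\pi$.
By Lemma~\ref{lem:lift}~(iii) we are done, unless $\pi$ is the skew pair at~$x$ and $N:=M-\pi$ is symmetric.
In this case the visible edges of~$N$ come in antipodal pairs.
If there are only two, then flipping them creates two perimeter edges and makes their children visible.
So by Lemma~\ref{lem:lift}~(ii) we may assume that $N$ has at least four visible edges.
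Each of them is a perimeter edge or hides one, so $N$ contains two disjoint twin pairs.

The only points of~$N$ in the support of~$\pi$ are $x+2$ and~$x^*$, and they are antipodal in~$N$.
So one of the two twin pairs, say~$\pi'$, avoids both.
The edges of~$\pi$ are inserted next to these two points, so $\pi'$ is also a twin pair of~$M$.
As $M$ is asymmetric, so is $M-\pi'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
By Lemma~\ref{lem:range}, it suffices to connect all asymmetric matchings of a given class $c\in\{1,\ldots,n-3\}$.
The graphs $\cH_4$ and~$\cH_6$ have exactly 3 and 8 components, respectively~\cite[Figures~2 and~3, Section~7]{MMP}.
These numbers equal $C_{n/2}+n-3$, so the claim holds for $n\leq 6$.
Let $n\geq 8$, and assume the claim for~$n-2$.
Rotation by one point replaces $c$ by $n-2-c$, so we may assume that $c\leq n/2-1$, and in particular $c\leq n-5$.

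For a pair~$\pi$, let $Y_\pi$ be the set of matchings $M\supseteq\pi$ of class~$c$ for which $M-\pi$ is asymmetric.
It is empty unless $c>\omega(\pi)$.
By induction and Lemma~\ref{lem:lift}, each $Y_\pi$ lies in a single component.
By Lemma~\ref{lem:pair}, it remains to show that this is the same component for all nonempty~$Y_\pi$.

Let $\pi,\pi'$ have disjoint supports.
Then each of them remains a pair of the same kind when the other is deleted.
Inserting both into a suitable matching from~$\cM_{n-4}$, we see from Lemmas~\ref{lem:range} and~\ref{lem:lift} that
\begin{equation}
\label{eq:meet}
Y_\pi\cap Y_{\pi'}\neq\emptyset\qquad\text{if}\qquad 1\leq c-\omega(\pi)-\omega(\pi')\leq n-7.
\end{equation}
If both pairs are skew, then the matching from~$\cM_{n-4}$ need not be asymmetric, so the condition $0\leq c-2\leq n-6$ suffices.

If $c=1$, then only black twin pairs matter.
Any two of them have disjoint supports, so \eqref{eq:meet} completes this case.

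Now let $c\geq 2$.
The support of the skew pair at $x+4$ is disjoint from the supports of the skew pairs at~$x$ and at~$x+1$.
Hence the sets~$Y_\pi$ of all skew pairs lie in one component~$Z$.
Suppose that $(n,c)\neq(8,3)$, so that $c\leq n-6$.
By~\eqref{eq:meet}, the set of a black twin pair at~$x$ meets the set of the skew pair at~$x+3$, so it lies in~$Z$.
The set of a white twin pair at~$x$ is nonempty only if $c\geq 3$.
Then it meets the set of the black twin pair at~$x+3$ by~\eqref{eq:meet}, so it also lies in~$Z$.

Finally, let $(n,c)=(8,3)$.
By~\eqref{eq:meet}, the sets of the twin pairs at $x$ and~$x+3$ meet for every~$x$, so the sets of all twin pairs lie in one component~$Z'$.
Consider the asymmetric matching
\[
R:=\{(1,6),(2,5),(3,4),(7,12),(8,11),(9,10),(13,16),(14,15)\}
\]
of class~3.
Flipping $(1,6)$ and $(7,12)$ creates the twin pair $\{(6,7),(14,15)\}$, so $R\in Z'$.
Flipping $(7,12)$ and $(13,16)$ instead creates the skew pair $\{(3,4),(12,13)\}$.
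Deleting this pair leaves a matching with exactly three visible edges, which is therefore asymmetric.
So $R\in Z$, and $Z=Z'$.
\end{proof}

The sizes of the components can now be expressed by the generalized Narayana numbers $N_r(n,k):=\frac{r+1}{n+1}\binom{n+1}{k}\binom{n-r-1}{k-1}$.

\begin{corollary}
\label{cor:size}
For even $n\geq 4$ and $1\leq c\leq n-3$, the component of asymmetric matchings of class~$c$ has size
\[
\frac{N_1(n,c+1)+N_1(n,n-1-c)}{2}-\begin{cases}(n/2+1)\,N_0(n/2,c/2+1) & \text{if $c$ is even},\\ 0 & \text{if $c$ is odd}.\end{cases}
\]
\end{corollary}

\begin{proof}
The weight of a matching, as defined in~\cite{FKMS}, counts the pairs of edges $(e,f)$ in which $e$ hides~$f$, with sign $+1$ if $e$ is black and $-1$ if $e$ is white.
The edges that hide a fixed edge~$f$ alternate in color.
So the weight of a black matching of class~$c$ is its number of white edges, which is~$c$.
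The weight of a white matching of class~$c$ is minus its number of black edges, which gives $c-(n-2)$.
By~\cite[Theorem~16]{MMP} and rotation, exactly $N_1(n,|w|+1)/2$ matchings have weight~$w$, for $1\leq|w|\leq n-2$.
Hence the first term counts all matchings of class~$c$.

Identifying antipodal points of the disk is a bijection from symmetric matchings to matchings in~$\cM_{n/2}$ with a marked face, namely the image of the face containing the center.
The marked face has one preimage, and every other face has two.
So if the image has $k$ black faces, then the symmetric matching has class $2k-2$, whichever of the $n/2+1$ faces is marked.
Matchings in~$\cM_{n/2}$ with $k$ black faces correspond to non-crossing partitions of the $n/2$ black corners into $k$ blocks, and there are $N_0(n/2,k)$ of these~\cite{Kre}.
This gives the second term.
\end{proof}

\section{Open questions}
\label{sec:open}

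Two problems remain.

\begin{itemize}[leftmargin=4mm]
\item
Can the constant in Theorem~\ref{thm:diam} be taken as $C=-7$, as conjectured in~\cite{MMP}?
By Corollary~\ref{cor:diam}, a counterexample must involve a matching that is not split.
We made no attempt to optimize~$C$.

\item
For even~$n$, what are the diameters of the components in Theorem~\ref{thm:comp}?
Our induction does not give a linear bound.
\end{itemize}

\end{document}
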